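\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}

\title{Lifschitz tails at the Landau band edges:
exact asymptotics for alloy-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two dimensional Landau Hamiltonian with a repulsive
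alloy-type random potential that leaves the spectral gaps open.
At every Landau level we find the leading asymptotics of the logarithm
of the integrated density of states, including the constant. Previously
only the double logarithm was known, through the work of Klopp and Raikov
and of Klopp. We treat single-site potentials of super-Gaussian, Gaussian,
stretched Gaussian and algebraic decay, and general couplings, including
Bernoulli ones. The method also gives the Lifschitz tail of Poissonian
impurities in each Landau band. For anisotropic Gaussian decay the optimal
state turns out to be a squeezed state.
\end{abstract}

\medskip\noindent
{\it Running title:} Lifschitz Tails at the Landau Band Edges.

\section{Introduction}

A weak repulsive random potential broadens each Landau level into a band,
and the level itself remains the lower edge of that band. A state at
distance $E$ from the edge requires a large region, a {\it clearing}, where
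the potential is unusually small. Clearings are rare, so the integrated
density of states (IDS) increases slowly at the edge. Its behavior as
$E\searrow0$ is the Lifschitz tail of the band.

For Poissonian impurities there are no gaps, and the only edge is the
bottom of the spectrum. There the tail is known exactly for isotropic
decay of the single-site potential. Slow decay gives a classical tail
\cite{BHKL,HLW1,HLW2}, and fast decay gives a quantum tail \cite{E98,HLW1}.
Erd\H os \cite{E01} solved the Gaussian case between the two, where both
effects contribute.

Alloy-type potentials are bounded, so they can produce an edge at every
Landau level. Here much less is known. Klopp and Raikov \cite{KR} and Klopp
\cite{K} computed the asymptotics of the {\it double} logarithm of the IDS.
Their results do not determine the order of magnitude of its logarithm,
and they do not cover Bernoulli couplings.

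In this paper we compute the asymptotics of the logarithm itself. Our
starting point is the main idea of \cite{E01}: combine the tail of the
impurity potential with the Gaussian tail of the magnetic wavefunction,
and bound the area of the clearing by an isoperimetric inequality for the
combined object. Two new difficulties arise. First, the clearing of an
alloy has no sharp boundary. The couplings in it must be small to different
degrees, so a whole family of nested sets has to be controlled. Second,
the higher edges lie inside the spectrum, where heat kernels and ground
state comparisons are not available. We handle both by applying the
isoperimetric argument to scaling limits of the logarithm of the
wavefunction.

\subsection{Definitions}

For $B>0$ let
$$
 H_0=\frac12\big[(-i\nabla-A)^2-B\big],\qquad A(x)=\frac B2(-x_2,x_1),
$$
act on $L^2(\R^2)$, and let $\ell:=B^{-1/2}$. The eigenvalues of $H_0$ are
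$qB$, $q=0,1,2,\dots$, and $P_q$ denotes the corresponding projection.

Let $\Gamma\subset\R^2$ be a lattice, $\Lambda\ni0$ a half-open fundamental
parallelogram, and $\nu:=1/|\Lambda|$. We study
$$
 H=H_0+V,\qquad V(x)=\sum_{\gamma\in\Gamma}\om_\gamma\,u(x-\gamma).
$$
The couplings $\om_\gamma$ are independent and identically distributed in
$[0,1]$. We assume that $\PP(\om_0=0)<1$ and that $0$ is in the support of
their law. The law enters through the function
$$
 h(s):=-\log\PP(\om_0\le e^{-s}),
$$
which is finite, nondecreasing, zero for $s\le0$ and positive for large $s$.

The single-site potential $u\ge0$ is bounded and measurable, and
\begin{equation}\label{upos}
 u\ge v\quad\mbox{on}\quad D(x_0,2r)
\end{equation}
for some $v,r>0$ and $x_0\in\R^2$. Here $D(x,\rho)$ is the open disk of
radius $\rho$ about $x$. As $|x|\to\infty$ we assume one of the following.

\medskip\noindent
{\bf Super-Gaussian decay:} $|x|^{-2}\log u(x)\to-\infty$. This includes
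compact support. In this case we put $\lambda_1=\lambda_2=0$.

\medskip\noindent
{\bf Gaussian decay:} $\log u(x)\sim-Q(x)$, where
$Q(x)=x_1^2/\lambda_1^2+x_2^2/\lambda_2^2$ and $\lambda_1,\lambda_2>0$.
After a rotation, any positive definite quadratic form is of this type.

\medskip\noindent
{\bf Stretched Gaussian decay:} $\log u(x)\sim-(|x|/\lambda)^\beta$, where
$\lambda>0$ and $0<\beta<2$.

\medskip\noindent
{\bf Algebraic decay:} $|x|^\alpha u(x)\to\mu$, where $\alpha>2$ and
$0<\mu<\infty$.

\medskip
Let $M:=\sup_x\sum_\gamma u(x-\gamma)$. We fix a level $q$ and assume that
\begin{equation}\label{gap}
 q=0\qquad\mbox{or}\qquad M<B .
\end{equation}
Put $d:=B$ if $q=0$ and $d:=B-M$ otherwise. Since $0\le V\le M$, the
operator $H$ has no spectrum in $(qB-d,qB)$.

A random orthogonal projection $\Pi$ is called {\it covariant} if
conjugating it by the magnetic translation by $\gamma\in\Gamma$ has the same
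effect as shifting the randomness by $\gamma$. Its trace per unit area is
$n(\Pi):=\nu\,\EE\Tr(\1_\Lambda\Pi\1_\Lambda)$. The increase of the IDS over
the interval $[qB,qB+E]$ is
$$
 n_q(E):=n\big(\1_{[qB,\,qB+E]}(H)\big).
$$
We write $t:=|\log E|$. Positive constants $c,C$ may change from line to
line. They never depend on $E$ or on the randomness.

\subsection{Results}

The earlier results \cite{KR,K} assume the gap condition $M<B$, and that
the law of $\om_0$ has an interval as its support, with
$\PP(\om_0\le x)\sim Cx^\kappa$ as $x\searrow0$. Klopp and Raikov proved that
$$
 |\log n_q(E)|=E^{-2/(\alpha-2)+o(1)}\qquad\mbox{and}\qquad
 |\log n_q(E)|=|\log E|^{1+2/\beta+o(1)}
$$
for $u\asymp(1+|x|)^{-\alpha}$, and for $-\log u\asymp|x|^\beta$ at infinity
with $0<\beta\le2$, respectively. For faster decay they conjectured
\begin{equation}\label{klopp}
 |\log n_q(E)|=|\log E|^{2+o(1)},
\end{equation}
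and this was proved in \cite{K}.

To state our result, in the Gaussian and super-Gaussian cases we set
$\beta:=2$ and
\begin{equation}\label{sigma}
 \sigma^2:=\ell^2+\sqrt{(\lambda_1^2+\ell^2)(\lambda_2^2+\ell^2)},\qquad
 k:=\sqrt{\frac{\lambda_1^2+\ell^2}{\lambda_2^2+\ell^2}},\qquad
 W(x):=\frac{x_1^2}{k\sigma^2}+\frac{kx_2^2}{\sigma^2}.
\end{equation}
Thus $\sigma^2=2\ell^2$ for super-Gaussian decay, and
$\sigma^2=\lambda^2+2\ell^2$ if $\lambda_1=\lambda_2=\lambda$. In the
stretched Gaussian case we set $\sigma:=\lambda$, $k:=1$ and
$W(x):=(|x|/\lambda)^\beta$. In all three cases
$|\{W\le s\}|=\pi\sigma^2s^{2/\beta}$. The rate function is
\begin{equation}\label{rate}
 I(t):=\nu\int_{\R^2}h\big(t-W(x)\big)\,\rd x
 =\pi\nu\sigma^2\int_{[0,t)}(t-s)^{2/\beta}\,\rd h(s).
\end{equation}
For $\beta=2$ it equals $\pi\nu\sigma^2\int_0^th(s)\,\rd s$.

\begin{theorem}\label{main}
Assume (\ref{gap}), and let $u$ have super-Gaussian, Gaussian or stretched
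Gaussian decay. Then for every $0<\e<1$ and all sufficiently small $E$,
\begin{equation}\label{maineq}
 I\big((1-\e)|\log E|\big)\le-\log n_q(E)\le I\big((1+\e)|\log E|\big).
\end{equation}
If $h(2s)=O(h(s))$ as $s\to\infty$, then
\begin{equation}\label{mainlim}
 \lim_{E\searrow0}\frac{\log n_q(E)}{I(|\log E|)}=-1 .
\end{equation}
\end{theorem}

The answer does not depend on $q$, and there is no arithmetic condition on
the flux. Evaluating (\ref{rate}) gives the following.

\begin{corollary}
Under the assumptions of Theorem \ref{main}:

(i) If $\PP(\om_0\le x)=x^{\kappa+o(1)}$ as $x\searrow0$, with $\kappa>0$, then
$$
 \lim_{E\searrow0}\frac{\log n_q(E)}{|\log E|^{1+2/\beta}}
 =-\frac{\beta}{\beta+2}\,\pi\nu\kappa\sigma^2 .
$$
In particular, $\log n_q(E)\sim-\pi\nu\kappa B^{-1}\log^2E$ for compactly
supported $u$.

(ii) If $p:=\PP(\om_0=0)>0$, then
$$
 \lim_{E\searrow0}\frac{\log n_q(E)}{|\log E|^{2/\beta}}
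 =-\pi\nu\sigma^2|\log p| .
$$
In particular, $n_q(E)=E^{2\pi\nu|\log p|/B+o(1)}$ for compactly
supported $u$.
\end{corollary}

The remaining decay class of \cite{KR} is purely classical. Let
$\cL(\tau):=-\log\EE e^{-\tau\om_0}$. Since
$\cL(\tau)\le\min\{\tau,1+h(\log\tau)\}$, the integral in the next theorem
is finite whenever $h$ grows at most polynomially.

\begin{theorem}\label{alg}
Assume (\ref{gap}), let $u$ have algebraic decay, and suppose that
$J:=\nu\int_{\R^2}\cL(\mu|x|^{-\alpha})\,\rd x<\infty$. Then
$$
 \lim_{E\searrow0}E^{2/(\alpha-2)}\log n_q(E)
 =-\frac{\alpha-2}{2}\Big(\frac{2J}{\alpha}\Big)^{\alpha/(\alpha-2)} .
$$
\end{theorem}

If $M<B$, both theorems also hold for $H_0-V$ and the intervals
$[qB-E,qB]$. One only exchanges the roles of the energies above and below
$qB$ in Lemmas \ref{apriori} and \ref{trial}. When
$\sum_\gamma u(x-\gamma)\equiv M$ and $1$ is in the support of $\om_0$, we
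can write $H=H_0+M-\sum_\gamma(1-\om_\gamma)u(\cdot-\gamma)$. In that case
we obtain the tails at both edges of every band. For other $u$, the edges
that are not Landau levels are not treated here.

Finally, let $V^P(x)=\sum_iu(x-y_i)$, where the $y_i$ form a Poisson process
of intensity $\nu_P$. Let $N^P(E)$ be the trace per unit area of
$\1_{[0,E]}(H_0+V^P)$. Define $N^P_q(E)$ in the same way for the single band
operator $P_qV^PP_q$ on $\Ran P_q$, which is given by the closed form
$\int V^P|\psi|^2$. For algebraic decay, $N_q^P$ was studied in \cite{BHKL}.

\begin{theorem}\label{poisson}
Let $u$ have super-Gaussian or Gaussian decay. Then for every $q\ge0$
$$
 \lim_{E\searrow0}\frac{\log N^P(E)}{|\log E|}
 =\lim_{E\searrow0}\frac{\log N^P_q(E)}{|\log E|}=-\pi\nu_P\sigma^2 .
$$
\end{theorem}

For $\lambda_1=\lambda_2$ the statement about $N^P$ is due to
\cite{E98,HLW1,E01}. The anisotropic case and the higher bands appear to be
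new. In a discussion of irregular sub-Gaussian potentials, Hupfer, Leschke
and Warzel \cite[Section 3.3]{HLW2} conjectured that the lower bound
obtained from the round Gaussian state gives the tail universally. In the
Gaussian case that bound has
$\sqrt{(\lambda_1^2+2\ell^2)(\lambda_2^2+2\ell^2)}$ in place of $\sigma^2$,
which is strictly larger if $\lambda_1\ne\lambda_2$. So that bound is not
sharp for all impurity potentials.

\medskip
Besides \cite{E01} and the magnetic isoperimetric inequality \cite{E96}
behind it, we use several known ideas. Reducing the possible clearings to a
family of negligible entropy is the principle of Sznitman's enlargement of
obstacles \cite{Sz}, which was adapted to magnetic fields in \cite{E98}.
The reduction to one Landau level appears in \cite{KR}, with a different
proof. Scaling limits of $\log|f|$ are a classical tool for entire functions
\cite{Az}. Lemma \ref{talenti} is a form of Talenti's estimate \cite{T}, and
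Nicola and Tilli \cite{NT} applied the same level set argument in the Fock
space. The proof of Theorem \ref{alg} follows the classical scheme of
\cite{P,BHKL}.

\medskip
We record some properties of $I$. By (\ref{rate}) it is convex, $I(0)=0$,
and $I(t)\ge ct$ for large $t$. In particular $I(\theta t)\ge\theta I(t)$
for $\theta\ge1$. Hence a factor $1+O(\delta)$ in front of $I$, or an
additive error $O(\delta t)$, can be absorbed into a factor $1+O(\delta)$ in
its argument. Convexity also gives $|I((1\pm\e)t)-I(t)|\le\e I(2t)$. If
$h(2s)=O(h(s))$, then
$$
 I(2t)\le Ct^{2/\beta}h(2t)\le Ct^{2/\beta}h(t/2)\le CI(t)
$$
for large $t$. Thus (\ref{mainlim}) follows from (\ref{maineq}), and it
remains to prove the latter.

\section{Localization}

In this section we bound $n_q(E)$ by the probability that some function in
$\Ran P_q$ is of order one near the origin and has small potential energy.

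Let $z=(B/2)^{1/2}(x_1+ix_2)$. The space $\Ran P_0$ consists of the square
integrable functions $f(z)e^{-|z|^2/2}$ with $f$ entire. The standard map
\begin{equation}\label{ladder}
 f(z)e^{-|z|^2/2}\;\longmapsto\;
 \psi=(q!)^{-1/2}e^{-|z|^2/2}(\bar z-\partial_z)^qf(z)
\end{equation}
is unitary from $\Ran P_0$ onto $\Ran P_q$ and commutes with magnetic
translations. To $\psi\in\Ran P_q$ we associate the density
$$
 F_\psi(x):=|f(z)|^2e^{-|z|^2}.
$$
Then $\int F_\psi=\|\psi\|^2$, and $\log F_\psi+B|x|^2/2$ is subharmonic if
$\psi\neq0$. Moreover, $F_\psi(y)=|\langle K_y,\psi\rangle|^2$, where
$K_y\in\Ran P_q$ is the image of the reproducing kernel $P_0(\cdot,y)$ under
(\ref{ladder}). The $K_y$ are magnetic translates of $K_0$, and
$\|K_y\|^2=B/2\pi$.

\begin{lemma}\label{local}
For $\rho>0$, $y\in\R^2$ and $\psi\in\Ran P_q$,
$$
 F_\psi(y)\le C_\rho\int_{D(y,\rho)}|\psi|^2,\qquad
 F_\psi(y)\le C_\rho\int_{D(y,\rho)}F_\psi .
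$$
\end{lemma}

\begin{proof}
By translation we may take $y=0$. The monomial $z^m$ in the Taylor series of
$f$ contributes to $\psi$ a term of angular momentum $m-q$. These terms are
orthogonal on every circle about the origin. The term with $m=0$ is
$f(0)(q!)^{-1/2}\bar z^qe^{-|z|^2/2}$, and $|f(0)|^2=F_\psi(0)$. Keeping only
this term gives the first inequality. The second one is the case $q=0$.
\end{proof}

The next lemma replaces the variational principle at the higher edges.
For a function $\chi$ write $\chi_-:=\sum_{j<q}P_j\chi$ and
$\chi_+:=\chi-\chi_-$.

\begin{lemma}\label{apriori}
Assume (\ref{gap}). Every $\chi$ in the range of $\1_{[qB,qB+E]}(H)$ satisfies
\begin{equation}\label{pair}
 B\|\chi_+-P_q\chi\|^2+d\|\chi_-\|^2+\|V^{1/2}\chi_+\|^2\le E\|\chi\|^2 .
\end{equation}
Consequently, with a constant $C_0=C_0(B,M)$,
\begin{equation}\label{star}
 \|(1-P_q)\chi\|^2+\|V^{1/2}P_q\chi\|^2\le C_0E\|\chi\|^2 .
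\end{equation}
\end{lemma}

\begin{proof}
In the following real part the cross terms cancel:
$$
 \operatorname{Re}\langle\chi_+-\chi_-,(H-qB)\chi\rangle
 =\langle\chi_+,(H-qB)\chi_+\rangle+\langle\chi_-,(qB-H)\chi_-\rangle .
$$
The left side is at most $E\|\chi\|^2$, because
$\|\chi_+-\chi_-\|=\|\chi\|$. The right side is at least the left side of
(\ref{pair}). For (\ref{star}) use
$\|V^{1/2}P_q\chi\|\le\|V^{1/2}\chi_+\|+M^{1/2}\|\chi_+-P_q\chi\|$.
\end{proof}

Let $w(x):=c(1+|x|)^{-3}$, normalized so that $\int w=1$. We define the
{\it site energies}
$$
 e_\gamma(\psi):=\int w(x)\,u(x-\gamma)\,|\psi(x)|^2\,\rd x
$$
and the deterministic class
$$
 \cF:=\Big\{\psi\in\Ran P_q\;:\;F_\psi(y)=1\mbox{ for some }y\in\Lambda,\quad
 \int wF_\psi\le C_1\Big\}.
$$
The constant $C_1$ is fixed by the next proposition, and $\PP^*$ denotes
outer probability.

\begin{proposition}\label{loc}
There is $C_1=C_1(C_0,\Lambda)$ with the following property. If
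$C_0E\le1/4$, and $\Pi$ is a covariant projection such that (\ref{star})
holds for all $\chi\in\Ran\Pi$, then
\begin{equation}\label{loceq}
 n(\Pi)\le\frac{2B}{\pi}\;\PP^*\Big(\exists\,\psi\in\cF\;:\;
 \sum_\gamma\om_\gamma e_\gamma(\psi)\le C_1E\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $S\subset\R^2$ be the random set of points $y$ for which some
$\psi\in\Ran P_q$ satisfies
\begin{equation}\label{bad}
 F_\psi(y)>\int w(x-y)\Big[\frac14F_\psi(x)
 +\frac{V(x)|\psi(x)|^2}{4C_0E}\Big]\rd x .
\end{equation}
Both sides are continuous in $\psi$, so it suffices to test a countable dense
set of $\psi$. Hence $\1_S(y)$ is jointly measurable in $y$ and the
randomness. The set $S$ is covariant under $\Gamma$.

Let $\chi\in\Ran\Pi$ and $\psi=P_q\chi$. For $y\notin S$ the opposite of
(\ref{bad}) holds. Integrating it over $y\notin S$ and using (\ref{star}),
we get
$$
 \int_{S^c}F_\psi\le\frac14\|\psi\|^2+\frac{\|V^{1/2}\psi\|^2}{4C_0E}
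 \le\frac12\|\chi\|^2 .
$$
Also $\int F_\psi=\|\psi\|^2\ge\frac34\|\chi\|^2$ by (\ref{star}). Therefore
$\int_S|\langle K_y,\chi\rangle|^2\rd y\ge\frac14\|\chi\|^2$, that is,
$$
 \Pi\le4\int_S|\Pi K_y\rangle\langle\Pi K_y|\,\rd y .
$$
We take the trace per unit area, split the integral into the cells
$\gamma+\Lambda$, and shift each cell back to $\Lambda$ by covariance. All
terms are nonnegative, so
\begin{align*}
 n(\Pi)&\le4\nu\sum_\gamma\EE\int_{\gamma+\Lambda}\1_S(y)\,
 \|\1_\Lambda\Pi K_y\|^2\,\rd y\\
 &=4\nu\,\EE\int_\Lambda\1_S(y)\sum_\gamma\|\1_{\Lambda-\gamma}\Pi K_y\|^2\,\rd y
 \;\le\;\frac{2B}{\pi}\,\sup_{y\in\Lambda}\PP(y\in S).
\end{align*}
If $y\in S\cap\Lambda$, normalize the function in (\ref{bad}) by
$F_\psi(y)=1$. Since $w(x-y)\ge cw(x)$ for $y\in\Lambda$, we obtain
$\int wF_\psi\le C_1$ and $\int wV|\psi|^2\le C_1E$.
\end{proof}

\section{Coarse graining of the clearing}

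In the event in (\ref{loceq}), the coupling $\om_\gamma$ must be small at each
site where $e_\gamma(\psi)$ is large. We now show that there are many such
sites, and that they can be chosen from a short list of sets. This section
is deterministic.

\begin{proposition}\label{coarse}
Let $u$ be as in Theorem \ref{main}, and let $s,\delta\in(0,1)$. For all
large $t$ there is a family $\cX(s,t)$ of finite subsets of $\Gamma$ such that

(a) $\#\cX(s,t)\le e^{\delta t}$;

(b) $\#X\ge(1-\delta)\,\nu\,|\{W\le st\}|$ for every $X\in\cX(s,t)$;

(c) for every $\psi\in\cF$ there is $X\in\cX(s,t)$ with
$e_\gamma(\psi)\ge e^{-st}$ for all $\gamma\in X$.
\end{proposition}

Consider first the Gaussian and super-Gaussian cases. We call
$\varphi:\R^2\to[-\infty,0]$ a {\it profile} if $\varphi(0)=0$ and
$\varphi+B|\xi|^2/2$ is subharmonic. Let $\av_D$ denote the average over
a disk $D$. Recall that $\av_{D(\xi,\rho)}\varphi\to\varphi(\xi)$ at every
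point $\xi$ as $\rho\to0$. The {\it dressed profile} is
\begin{equation}\label{dress}
 \Phi(\xi):=\sup_{\eta\in\R^2}\big[\varphi(\eta)-Q(\eta-\xi)\big]
\end{equation}
in the Gaussian case, and $\Phi:=\varphi$ in the super-Gaussian case.
On the exponential scale, $\varphi$ describes the wavefunction and $\Phi$
describes its convolution with the impurity potential. The following
estimate plays the role that the eigenvalue bound with a boundary potential
plays in \cite{E01}. We prove it in Section \ref{isosec}.

\begin{proposition}\label{iso}
Every dressed profile satisfies $|\{\Phi>-s\}|\ge\pi\sigma^2s$ for all $s>0$.
\end{proposition}

For $\psi\in\cF$ and $t\ge1$ define a step function by
$$
 g_{\psi,t}(\xi):=t^{-1}\log e_\gamma(\psi)\qquad\mbox{for}\quad
 \sqrt t\,\xi\in\gamma+\Lambda .
$$

\begin{lemma}\label{compact}
Let $u$ have Gaussian or super-Gaussian decay. Let $t_n\to\infty$,
$\psi_n\in\cF$ and $g_n:=g_{\psi_n,t_n}$. Then there are a subsequence and a
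dressed profile $\Phi$ such that, along this subsequence,
\begin{equation}\label{inmeas}
 \big|\{\xi\in A\;:\;g_n(\xi)<\Phi(\xi)-\theta\}\big|\to0
\end{equation}
for every bounded measurable set $A$ and every $\theta>0$.
\end{lemma}

\begin{proof}
Put $\varphi_n(\xi):=t_n^{-1}\log F_{\psi_n}(\sqrt{t_n}\,\xi)$. Then
$\varphi_n+B|\xi|^2/2$ is subharmonic. Lemma \ref{local} and the definition
of $\cF$ give $F_{\psi_n}(x)\le C(1+|x|)^3$. Hence $\varphi_n\le o(1)$
locally uniformly. Moreover, $\varphi_n(\xi_n)=0$ at some points
$\xi_n\to0$.

We use the compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Ho}: a sequence of subharmonic functions on $\R^2$ that
is locally uniformly bounded above either tends to $-\infty$ locally
uniformly, or has a subsequence that converges in $L^1_{\rm loc}$ to a
subharmonic function. The first alternative is excluded here. So along a
subsequence $\varphi_n\to\varphi$ in $L^1_{\rm loc}$, where
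$\varphi+B|\xi|^2/2$ is subharmonic. We have $\varphi\le0$ almost everywhere,
and hence everywhere. The submean inequality gives
$$
 0=\varphi_n(\xi_n)\le\av_{D(\xi_n,\rho)}\varphi_n+B\rho^2/4 .
$$
Letting $n\to\infty$ and then $\rho\to0$ shows that $\varphi(0)=0$. Thus
$\varphi$ is a profile. Let $\Phi$ be its dressed profile.

With $r$ from (\ref{upos}), put $u_r(x):=\inf_{D(x,r)}u$. Then $u_r\ge v$ on
$D(x_0,r)$, and $u_r$ has the same decay as $u$. Lemma \ref{local} gives
$$
 \int_{D(y,r)}w(x)u(x-\gamma)|\psi(x)|^2\,\rd x
 \ge c\,w(y)u_r(y-\gamma)F_\psi(y).
$$
Integrating over $y$, we obtain
\begin{equation}\label{site}
 e_\gamma(\psi)\ge c\int w(y)\,u_r(y-\gamma)\,F_\psi(y)\,\rd y .
\end{equation}

{\it Super-Gaussian case.} Restrict (\ref{site}) to $D(\gamma+x_0,r)$.
Jensen's inequality gives
$$
 \log e_\gamma(\psi)\ge\av_{D(\gamma+x_0,r)}\log F_\psi-3\log(1+|\gamma|)-C .
$$
If $\sqrt{t_n}\,\xi\in\gamma+\Lambda$, then this disk is contained in
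$D(\sqrt{t_n}\,\xi,R)$, where $R:=|x_0|+r+\operatorname{diam}\Lambda$.
Put $\rho_n:=R/\sqrt{t_n}$. For the points $\xi\in A$ where $\varphi$ is
finite we get, with a uniform $o(1)$,
$$
 \varphi(\xi)-g_n(\xi)\le o(1)+(R/r)^2\,
 \av_{D(\xi,\rho_n)}|\varphi_n-\varphi(\xi)| .
$$
The integral of the last average over $\xi\in A$ is at most
$\sup_{|\zeta|\le\rho_n}\|\varphi_n(\cdot+\zeta)-\varphi\|_{L^1(A)}$. This
tends to zero, by the $L^1_{\rm loc}$ convergence and the continuity of
translations in $L^1$. This proves (\ref{inmeas}).

{\it Gaussian case.} Fix $\xi$, a point $\eta\ne\xi$, and
$0<\rho<|\eta-\xi|$. Restrict (\ref{site}) to $\sqrt{t_n}\,D(\eta,\rho)$. On
this disk $|y-\gamma|\to\infty$ uniformly, so the decay assumption applies to
$u_r(y-\gamma)$. Jensen's inequality gives
$$
 g_n(\xi)\ge\av_{D(\eta,\rho)}\varphi_n-\sup_{D(\eta,\rho)}Q(\cdot-\xi)-o(1).
$$
Letting $n\to\infty$ and then $\rho\to0$, we find
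$\liminf g_n(\xi)\ge\varphi(\eta)-Q(\eta-\xi)$. The value $\eta=\xi$ can be
omitted from the supremum (\ref{dress}), because $\varphi(\xi)$ is the limit
of the averages of $\varphi$ around $\xi$. Hence $\liminf g_n\ge\Phi$
pointwise, and (\ref{inmeas}) follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coarse}]
Let $0<\theta<1/6$, to be chosen small at the end.

{\it Gaussian and super-Gaussian cases.} Put $m_s:=\pi\sigma^2s$. Let
$A_1,A_2,\dots$ be an enumeration of all finite unions of dyadic squares whose
area lies between $(1-3\theta)m_s$ and $m_s$. We claim that there is $j_0$
such that, for all large $t$ and every $\psi\in\cF$,
\begin{equation}\label{claim}
 \big|\{\xi\in A_j\;:\;g_{\psi,t}(\xi)<-s\}\big|\le2\theta m_s
 \qquad\mbox{for some }j\le j_0 .
\end{equation}
Otherwise there are $t_n\ge n$ and $\psi_n\in\cF$ for which this inequality
fails for all $j\le n$. Pass to the subsequence of Lemma \ref{compact}.
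By Proposition \ref{iso}, the set $\{\Phi>-(1-\theta)s\}$ contains a bounded
measurable set $A$ of area $(1-2\theta)m_s$. Choose $j$ with
$|A_j\triangle A|\le\theta m_s$. On $A$, the inequality $g_n<-s$ implies
$g_n<\Phi-\theta s$. By (\ref{inmeas}),
$$
 \big|\{\xi\in A_j:g_n(\xi)<-s\}\big|\le\theta m_s+o(1).
$$
This is a contradiction for large $n$, and the claim follows.

Let $L:=\nu m_st=\nu|\{W\le st\}|$ and
$\Gamma_j:=\{\gamma\in\Gamma:\gamma+\Lambda\subset\sqrt t\,A_j\}$. For large
$t$ and $j\le j_0$ we have $(1-4\theta)L\le\#\Gamma_j\le L$. Let $\cX(s,t)$
consist of all sets obtained from one of $\Gamma_1,\dots,\Gamma_{j_0}$ by
deleting at most $2\theta L$ points. A rescaled cell has area $1/(\nu t)$, so
(\ref{claim}) gives (c). Each $X\in\cX(s,t)$ has at least $(1-6\theta)L$
points, and the usual bound on binomial sums gives
$$
 \#\cX(s,t)\le j_0\Big(\frac{e}{2\theta}\Big)^{2\theta L}.
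$$
Hence (a) and (b) hold if $\theta$ is small enough and $t$ is large.

{\it Stretched Gaussian case.} If $\psi\in\cF$, then
$\int_{D(y,1)}|\psi|^2\ge c$ for some $y\in\Lambda$, by Lemma \ref{local}.
So $e_\gamma(\psi)\ge c\,e^{-(1+\theta)W(\gamma)}$ for $|\gamma|\ge R_\theta$,
with $c$ and $R_\theta$ independent of $\psi$. For small $\theta$ and large
$t$, the family consisting of the single set
$\{\gamma:|\gamma|\ge R_\theta,\ W(\gamma)\le(1-\theta)st\}$ satisfies
(a), (b) and (c).
\end{proof}

\section{Proof of the upper bound in Theorem \ref{main}}

The upper bound on $n_q(E)$ follows from Lemma \ref{apriori} and the next
proposition, which does not require (\ref{gap}).

\begin{proposition}\label{upper}
Let $u$ be as in Theorem \ref{main}, and fix $C_0$, $q$ and $0<\e<1$. For all
small $E$, every covariant projection $\Pi$ whose range satisfies
(\ref{star}) obeys
$$
 \log n(\Pi)\le-I\big((1-\e)t\big).
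$$
\end{proposition}

\begin{proof}
Fix an integer $m>3/\e$, put $s_j:=j/m$, and let $\delta>0$. Suppose that the
event in (\ref{loceq}) occurs, with the function $\psi$. Then
$\om_\gamma e_\gamma(\psi)\le C_1e^{-t}$ for every $\gamma$. Proposition
\ref{coarse} provides sets $X_j\in\cX(s_j,t)$, $1\le j\le m-1$, such that for
large $t$
\begin{equation}\label{event}
 \om_\gamma\le e^{-(1-s_{j+1})t}\qquad\mbox{for all }\gamma\in X_j,\quad
 1\le j\le m-1 .
\end{equation}
There are at most $e^{m\delta t}$ choices of $(X_1,\dots,X_{m-1})$.

Fix one choice. The constraints in (\ref{event}) become weaker as $j$
increases. So we may replace $X_j$ by $X_1\cup\dots\cup X_j$ without changing
the event, and (b) remains true. Put $X_0:=\emptyset$ and
$h_j:=h((1-s_{j+1})t)$. The sequence $h_j$ is nonincreasing, and
$h_{m-1}=h_m=0$. By independence, (\ref{event}) has probability
$e^{-\Sigma}$, where
\begin{align*}
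 \Sigma&=\sum_{j=1}^{m-1}(\#X_j-\#X_{j-1})\,h_j
 =\sum_{j=1}^{m-1}\#X_j\,(h_j-h_{j+1})\\
 &\ge(1-\delta)\,\nu\int\sum_{j=1}^{m-1}\1\big(W(x)\le s_jt\big)
 (h_j-h_{j+1})\,\rd x .
\end{align*}
If $W(x)\le s_{m-1}t$, the integrand equals $h_j$ for the least $j\ge1$ with
$W(x)\le s_jt$. For this $j$ we have $s_{j+1}t\le W(x)+2t/m$, so the
integrand is at least $h((1-2/m)t-W(x))$. For all other $x$ the last
expression vanishes. Therefore $\Sigma\ge(1-\delta)I((1-2/m)t)$.

Proposition \ref{loc} and the union bound give
$$
 \log n(\Pi)\le C+m\delta t-(1-\delta)\,I\big((1-2/m)t\big).
$$
Since $I(t)\ge ct$ for large $t$, we can choose $\delta$, depending on $m$,
so that for large $t$ the right side is at most
$-(1-1/m)I((1-2/m)t)\le-I((1-3/m)t)$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}

\begin{lemma}\label{trial}
Let $\psi\in\Ran P_q$ be normalized, with
$\sum_\gamma\|\1_{\gamma+\Lambda}\psi\|<\infty$.

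(i) There is $c_\psi>0$ such that $n(\Pi)\ge c_\psi\,\EE\|\Pi\psi\|^2$ for every
covariant projection $\Pi$.

(ii) Assume (\ref{gap}), and let $0<E\le d$ and $\Pi=\1_{[qB,qB+E]}(H)$. Then
$$
 \|\Pi\psi\|^2\ge1-\frac1E\Big(\langle\psi,V\psi\rangle+\frac2d\|V\psi\|^2\Big).
$$
\end{lemma}

\begin{proof}
By covariance, $\EE\|\Pi\1_{\gamma+\Lambda}\|_{\rm HS}^2=n(\Pi)/\nu$ for every
$\gamma$. Minkowski's inequality gives
$$
 \big(\EE\|\Pi\psi\|^2\big)^{1/2}\le\big(n(\Pi)/\nu\big)^{1/2}
 \sum_\gamma\|\1_{\gamma+\Lambda}\psi\| ,
$$
which is (i). For (ii), note that $(H-qB)\psi=V\psi$. So the spectral measure
of $H-qB$ in the state $\psi$ has first moment $\langle\psi,V\psi\rangle$ and
second moment $\|V\psi\|^2$. It is carried by $(-\infty,-d]\cup[0,\infty)$.
On this set
$$
 \1\big(x\notin[0,E]\big)\le\frac1E\Big(x+\frac{2x^2}{d}\Big),
$$
and integration gives (ii).
\end{proof}

With $k$ as defined in the Introduction, put
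$$
 a_1:=\ell^2(1+k),\qquad a_2:=\ell^2(1+k^{-1}).
$$
In the Gaussian and super-Gaussian cases, (\ref{sigma}) gives
\begin{equation}\label{ident}
 \frac1{a_1}+\frac1{a_2}=B,\qquad a_1=ka_2,\qquad
 a_1+\lambda_1^2=k\sigma^2,\qquad a_2+\lambda_2^2=\frac{\sigma^2}{k}.
\end{equation}
Our trial function is the normalized squeezed state $\psi\in\Ran P_q$ that
corresponds under (\ref{ladder}) to
$f(z)=c\exp\big(\frac{k-1}{2(k+1)}z^2\big)$. It satisfies
$$
 |\psi(x)|^2\le C(1+|x|)^{2q}\exp\big(-x_1^2/a_1-x_2^2/a_2\big).
$$
We claim that for every $\delta>0$
\begin{equation}\label{conv}
 U(y):=\int u(x-y)|\psi(x)|^2\,\rd x\le C_\delta\,e^{-(1-\delta)W(y)} .
\end{equation}
In the Gaussian case, use $u\le C_\delta e^{-(1-\delta)Q}$, convolve the two
Gaussians, and apply (\ref{ident}). In the super-Gaussian case, do the same
with $u\le C_{\lambda'}e^{-|x|^2/\lambda'^2}$ and $\lambda'$ arbitrarily
small. In the stretched Gaussian case, split the integral at
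$|x|=\delta'|y|$ with a small $\delta'$. The inner part has the required
bound, and the outer part is $O(e^{-c|y|^2})$.

Let $0<\delta<1/2$ and $T:=(1+\delta)t$. Consider the event
\begin{equation}\label{good}
 \om_\gamma\le\exp\big(-T+(1-\delta)W(\gamma)\big)\qquad
 \mbox{for all }\gamma\in\Gamma .
\end{equation}
On this event, by (\ref{conv}) and $\om_\gamma\le1$,
$$
 \langle\psi,V\psi\rangle=\sum_\gamma\om_\gamma U(\gamma)
 \le C_\delta\sum_\gamma\min\big\{e^{-T},e^{-(1-\delta)W(\gamma)}\big\}
 \le C_\delta(1+T)^{2/\beta}e^{-T}=o(E).
$$
Since $\|V\psi\|^2\le M\langle\psi,V\psi\rangle$, Lemma \ref{trial} shows that
for small $E$ the quantity $n_q(E)$ is at least $c_\psi/2$ times the
probability of (\ref{good}). For $x\in\gamma+\Lambda$ we have
$(1-\delta)W(\gamma)\ge(1-2\delta)W(x)-C_\delta$. Hence
\begin{align*}
 -\log n_q(E)&\le C+\sum_\gamma h\big(T-(1-\delta)W(\gamma)\big)\\
 &\le C+\nu\int h\big(T+C_\delta-(1-2\delta)W(x)\big)\,\rd x
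 =C+(1-2\delta)^{-2/\beta}I(T+C_\delta).
\end{align*}
For small $\delta$ and large $t$ this is at most $I((1+\e)t)$. This completes
the proof of Theorem \ref{main}. \hfill$\Box$

\section{Algebraic decay and Poissonian impurities}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $b_\gamma\ge0$ be any numbers with $|\gamma|^\alpha b_\gamma\to\mu$, and
put $Z:=\sum_\gamma\om_\gamma b_\gamma$. Then, as $\tau\to\infty$,
$$
 -\log\EE e^{-\tau Z}=\sum_\gamma\cL(\tau b_\gamma)\sim J\tau^{2/\alpha}.
$$
Indeed, the sum equals $\nu\tau^{2/\alpha}$ times the integral of the step
function that takes the value $\cL(\tau b_\gamma)$ for
$\tau^{1/\alpha}\xi\in\gamma+\Lambda$. This function converges to
$\cL(\mu|\xi|^{-\alpha})$ for $\xi\ne0$. It is dominated by
$\cL(C|\xi|^{-\alpha})\le C'\cL(\mu|\xi|^{-\alpha})$, since $\cL$ is concave
and increasing. De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}
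states that, for $Z\ge0$, such a Laplace asymptotics is equivalent to
\begin{equation}\label{taub}
 -\log\PP(Z\le E)\sim\frac{\alpha-2}2
 \Big(\frac{2J}\alpha\Big)^{\alpha/(\alpha-2)}E^{-2/(\alpha-2)},
 \qquad E\searrow0 .
\end{equation}
We compare $n_q(E)$ with two probabilities of this kind. Let $0<\e<1$ and
$\Pi=\1_{[qB,qB+E]}(H)$.

For the upper bound let $G:=\{x:V(x)\le(1+\e)E\}$. If $\chi\in\Ran\Pi$ is
normalized, then (\ref{pair}) gives
$$
 \|\1_{G^c}\chi\|\le\|\1_{G^c}\chi_+\|+\|\chi_-\|
 \le(1+\e)^{-1/2}+(E/d)^{1/2}.
$$
Thus $\Pi\le C_\e\Pi\1_G\Pi$ for small $E$. Shifting cells as in the proof of
Proposition \ref{loc}, we get
$$
 n_q(E)\le C_\e\nu\,\EE\|\1_G\Pi\1_\Lambda\|_{\rm HS}^2
 =C_\e\nu\,\EE\|\1_{G\cap\Lambda}\Pi\|_{\rm HS}^2 .
$$
We have
$\|\1_\Lambda\Pi\|_{\rm HS}\le\|\1_\Lambda(H_0+1)^{-1}\|_{\rm HS}\,
\|(H_0+1)\Pi\|\le C$. Take $b_\gamma=\inf_{x\in\Lambda}u(x-\gamma)$. Then
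$G\cap\Lambda$ is empty unless $Z\le(1+\e)E$. Hence
$n_q(E)\le C_\e\PP(Z\le(1+\e)E)$.

For the lower bound let $\psi=K_0/\|K_0\|$ and
$b_\gamma=\int u(x-\gamma)|\psi(x)|^2\rd x$, so that
$Z=\langle\psi,V\psi\rangle$. Since $\psi$ has Gaussian decay,
$|\gamma|^\alpha b_\gamma\to\mu$. Every $b_\gamma$ is positive, so
$b_\gamma\ge c(1+|\gamma|)^{-\alpha}$. It follows that
$$
 u(x-\gamma)\le C(1+|x-\gamma|)^{-\alpha}\le C(1+|x|)^\alpha b_\gamma .
$$
Therefore $V(x)\le C(1+|x|)^\alpha Z$ and $\|V\psi\|^2\le CZ^2$. By Lemma
\ref{trial}, $n_q(E)\ge c_\e\PP(Z\le(1-\e)E)$ for small $E$.

Now apply (\ref{taub}) to both bounds and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Let $\Pi$ be the spectral projection for $[0,E]$ of $P_qV^PP_q$, or of
$H_0+V^P$. In the second case put $q=0$.

For the upper bound choose a lattice $\Gamma$ with
$\operatorname{diam}\Lambda<r$. Put $\om_\gamma=1$ if $\gamma+\Lambda$
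contains a Poisson point, and $\om_\gamma=0$ otherwise. Then
$$
 V^P\ge V:=\sum_\gamma\om_\gamma u_r(\cdot-\gamma),
$$
where $u_r$ is the function from the proof of Lemma \ref{compact}. It is
bounded below on a disk and has the same decay as $u$. For these couplings
$h(s)=\nu_P|\Lambda|$ for $s>0$, so $I(t)=\pi\nu_P\sigma^2t$. Every
$\chi\in\Ran\Pi$ satisfies
$$
 B\|(1-P_q)\chi\|^2+\|V^{1/2}\chi\|^2\le E\|\chi\|^2 .
$$
Since $V$ is bounded, this implies (\ref{star}). Proposition \ref{upper} gives
$\log n(\Pi)\le-(1-\e)\pi\nu_P\sigma^2t$ for small $E$.

For the lower bound take the squeezed state $\psi$ from (\ref{conv}). Both
operators are nonnegative, and their quadratic forms take the value
$Y:=\sum_iU(y_i)$ at $\psi$. Hence $\|\Pi\psi\|^2\ge1-Y/E$. The ellipse
$\{(1-\delta)W\le(1+\delta)t\}$ is free of Poisson points with probability
$\exp\big(-\frac{1+\delta}{1-\delta}\pi\nu_P\sigma^2t\big)$. Conditionally on
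this event, (\ref{conv}) shows that the expectation of $Y$ is at most
$C_\delta e^{-(1+\delta)t}=o(E)$. Lemma \ref{trial}(i) now gives the matching
lower bound as $\delta\to0$.
\end{proof}

\section{Estimate on the level sets of a dressed profile}\label{isosec}

It remains to prove Proposition \ref{iso}. We begin with the form of
Talenti's estimate that we need.

\begin{lemma}\label{talenti}
Let $b>0$ and $\Psi:\R^2\to[-\infty,0]$. Suppose that $\Psi(0)=0$ and that
$\Psi+b|\xi|^2/4$ is subharmonic. Then $|\{\Psi>-s\}|\ge4\pi s/b$ for all
$s>0$.
\end{lemma}

\begin{proof}
Let $\Psi_\rho$ be the convolution of $\Psi$ with a smooth radial probability
density supported in $D(0,\rho)$. For $\theta>0$ put
$p:=\Psi_\rho-\theta|\xi|^2$ and $b':=b+4\theta$. Then $p$ is smooth, and
$$
 \Delta p\ge-b',\qquad p(\xi)\le-\theta|\xi|^2,\qquad p(0)\ge-b\rho^2/4 .
$$
Let $\tau<p(0)$ be a regular value of $p$. The set $\{p>\tau\}$ is nonempty,
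bounded and smooth. Let $m(\tau)$ be its area. By the divergence theorem,
$$
 \int_{\{p=\tau\}}|\nabla p|=-\int_{\{p>\tau\}}\Delta p\le b'm(\tau).
$$
The isoperimetric and Cauchy--Schwarz inequalities give
$$
 4\pi m(\tau)\le\big(\mbox{length of }\{p=\tau\}\big)^2
 \le b'm(\tau)\int_{\{p=\tau\}}|\nabla p|^{-1}.
$$
So the last integral is at least $4\pi/b'$. By Sard's theorem and the coarea
formula,
$$
 |\{p>-s\}|\ge\frac{4\pi}{b'}\Big(s-\frac{b\rho^2}{4}\Big).
$$
As $\rho\to0$, these sets stay in the disk $D(0,\sqrt{s/\theta})$, and
$\Psi_\rho\to\Psi$ almost everywhere. By Fatou's lemma,
$|\{\Psi-\theta|\xi|^2\ge-s\}|\ge4\pi s/b'$. This set is contained in
$\{\Psi>-s\}$. Now let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
In the super-Gaussian case, apply Lemma \ref{talenti} to $\Phi=\varphi$ with
$b=2B$. The resulting bound is $2\pi s/B=\pi\sigma^2s$.

In the Gaussian case, (\ref{dress}) gives $-Q\le\Phi\le0$, so $\Phi(0)=0$.
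The function $\Phi+Q$ is a finite supremum of affine functions. Hence it is
convex, and $\Phi$ is continuous. We show that $\Phi$ satisfies the hypothesis
of Lemma \ref{talenti} after a linear change of variables. Let
$$
 \Theta:=\operatorname{diag}\Big(1+\frac{\lambda_1^2}{a_1},\;
 1+\frac{\lambda_2^2}{a_2}\Big),\qquad\Psi(\zeta):=\Phi(\Theta\zeta).
$$
Replacing $\eta$ by $\eta+\zeta$ in (\ref{dress}), we obtain
$$
 \Psi(\zeta)=\sup_{\eta}\Big[\varphi(\eta+\zeta)
 -Q\big(\eta-(\Theta-1)\zeta\big)\Big].
$$
For fixed $\eta$, the first term has Laplacian at least $-2B$ in $\zeta$.
The second term has Laplacian $-2\sum_j\lambda_j^2/a_j^2$. So each function
in the supremum becomes subharmonic when we add $b|\zeta|^2/4$, where, by
(\ref{ident}),
$$
 b:=2B+2\sum_{j=1}^2\frac{\lambda_j^2}{a_j^2}
 =2\sum_{j=1}^2\frac{a_j+\lambda_j^2}{a_j^2}=\frac{4\sigma^2}{a_1a_2}.
$$
The submean inequality passes to suprema, and $\Psi$ is continuous. Therefore
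$\Psi+b|\zeta|^2/4$ is subharmonic. By (\ref{ident}) we also have
$\det\Theta=\sigma^4/(a_1a_2)$. Lemma \ref{talenti} now gives
$$
 |\{\Phi>-s\}|=\det\Theta\cdot|\{\Psi>-s\}|
 \ge\frac{\sigma^4}{a_1a_2}\cdot\frac{4\pi s}{b}=\pi\sigma^2s . \qedhere
$$
\end{proof}

{\it Remark:} For $\varphi(\xi)=-\xi_1^2/a_1-\xi_2^2/a_2$ one has $\Phi=-W$,
so equality holds in Proposition \ref{iso} for all $s$ at once. This is why
a single state is optimal for every law of the couplings. The supremum in
(\ref{dress}) is then attained at $\eta=\Theta^{-1}\xi$, between the center of
the state and the impurity at $\xi$. In the isotropic case this is the
intermediate region identified in \cite{E01}. In the anisotropic case,
symmetrizing the wavefunction and the potential separately would give only
$\lambda_1\lambda_2+2\ell^2$ in place of $\sigma^2$. The change of variables
$\Theta$ avoids this loss.

\end{document}
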